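\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\divf}{{\rm div}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sym}[2]{\langle #1, #2 \rangle}

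\begin{document}
\title{Suslin homology and cycles with modulus via Steinberg symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic cycles, Suslin homology, Steinberg symbols}
\subjclass[2020]{Primary 14C25; Secondary 19C20, 19E15}

\maketitle

\begin{quote}\emph{Abstract.}
We give a short proof of the theorem of Binda and Krishna which compares the Chow group
of 0-cycles with reduced modulus and Suslin homology. The proof rests on the tame symbol,
the Steinberg relation and the Chinese remainder theorem. It applies to every normal
crossing divisor over any field, and to every reduced divisor if the field is perfect of
positive characteristic or algebraic over $\Q$.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The Chow group of 0-cycles with modulus and the zeroth Suslin homology have the same
generators. In both groups, the relations are divisors of functions on curves which take
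the value 1 at the boundary. The first group imposes this value up to the order of
contact of the curve with the boundary, and the second only up to first order. The
difference is thus concentrated at points of the boundary, and the purpose of this note
is to compare the two groups one such point at a time.

\subsection{Main result}\label{sec:MR}
We fix a field $k$, a smooth projective $k$-scheme $X$ of pure dimension $d$, and a
reduced effective Cartier divisor $D \subset X$. We write $U = X \setminus D$ and let
\[
\phi_{X|D} \colon \CH_0(X|D) \surj H^S_0(U)
\]
be the map induced by the identity on 0-cycles. The following is \cite[Thm.~1.1]{BK}.

\begin{thm}[Binda--Krishna]\label{thm:BK}
The map $\phi_{X|D}$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item $D$ has simple normal crossings.
\item $k$ is perfect, $d \le 2$ and $D$ is seminormal.
\item $k$ is algebraically closed and has positive characteristic.
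\item $k \subseteq \ov{\Q}$.
\end{enumerate}
\end{thm}

We shall obtain all four cases from the following more general statement.

\begin{thm}\label{thm:Main}
The map $\phi_{X|D}$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item[(a)] $D$ has simple normal crossings locally for the \'etale topology.
\item[(b)] $k$ is perfect of positive characteristic, or is algebraic over $\Q$.
\end{enumerate}
\end{thm}

Case (3) of Theorem~\ref{thm:BK} was first deduced in \cite{BK-JEP} from Roitman-type
torsion theorems. For the other cases, the proof in \cite{BK} embeds $\CH_0(X|D)$ in a
Chow group of the double of $X$ along $D$ and cuts down to surfaces by Bertini theorems.
It then uses the injectivity of the cycle class map to $K_0$ for singular surfaces, and
compares $K$-theory with homotopy $K$-theory by excision and cdh descent. Case (b) of
Theorem~\ref{thm:Main} in positive characteristic is due to Nakamura \cite{Nakamura}. His
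proof follows a similar strategy, and uses Theorem~\ref{thm:BK}, Bloch's formula with
modulus and resolution of singularities for surfaces.

None of these results is used here. Apart from textbook commutative algebra and geometry,
we need two facts. One is Schmidt's presentation of $H^S_0(U)$, which also serves as the
definition of this group in \cite{BK}. The other is that the divisors of the tame symbols
of two functions on a surface add up to zero. The argument is the same in all dimensions,
and finite fields need no separate treatment.

Binda and Krishna expected that the bound $d \le 2$ in case (2) could be removed. This is
so in positive characteristic by (b). We show in \S~\ref{sec:Example}, which is
independent of the rest of the note, that it is not so over $\C$.

\subsection{Overview of proofs}\label{sec:Outline}
The class in $\CH_0(X|D)$ of a relation of $H^S_0(U)$ is a sum of local terms, one for
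each point where the curve meets $D$. We call a point of $D$ \emph{tame} if all such
terms at this point vanish. To compute a local term, we place the germ of the curve on a
germ of a regular surface. The term is then a value of a Steinberg symbol. The main step
(\S~\ref{sec:Factor}) shows that this symbol is a sum of continuous symbols on the local
fields of the branches of the boundary. In case (a), the vanishing then comes from the
relation $(t, 1-t) = 0$. In case (b), it comes from the fact that every continuous symbol
on these local fields kills the principal units.

The main step allows the pull-back of $D$ to the surface to have multiple components, as
long as their general points are already known to be tame. This is why prime avoidance
can replace the Bertini theorems. It also lets us treat curves through a point where
three or more components of $D$ meet, at which no regular surface cuts $D$ in a normal
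crossing curve.

The closest precedent for our method is \cite[\S~1]{KS}. There, Kerz and Saito work with
the same local terms, which go back to Wiesend \cite{Wiesend}. They obtain relations
among them from symbols $\{1+a, b\}$ on a surface, where $a$ vanishes along the boundary.
The device of embedding a normal curve in a projective or affine space over $X$ is taken
from \cite{BK}. The statement about continuous symbols is classical (see \cite{Graham}
and \cite{DS}), and we include its proof.

\subsection{Notations}\label{sec:Notn}
We write $G = \CH_0(X|D)$. A \emph{curve} (resp.\ \emph{surface}) \emph{over $X$} will
mean an integral normal projective $k$-scheme $Y$ of dimension one (resp.\ two) with a
$k$-morphism $Y \to X$ whose image is not contained in $D$. The morphism need not be
finite. For a point $z \in Y$ lying over $D$, we let
$I_z \subset \fm_z \subset \sO_{Y,z}$ be the ideal generated by an equation of $D$ and
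the maximal ideal, respectively. `Almost all points' of a curve will mean all but
finitely many of its closed points.

We say that a reduced divisor on a regular scheme has simple normal crossings if its
irreducible components through any point are defined there by part of a regular system of
parameters. This is implied by the condition used in \cite{BK}. Two non-zero elements of
the fraction field of a factorial ring are \emph{coprime} if no prime element occurs in
the factorizations of both.

\section{Symbols with values in the Chow group with modulus}\label{sec:Symbols}
In this section, we shall reduce Theorem~\ref{thm:Main} to a statement about the closed
points of $D$ and introduce the symbols which will be used to prove it.

\subsection{Review of the two cycle groups}\label{sec:Review}
Let $\sZ_0(U)$ be the group of 0-cycles on $U$, and let $\nu \colon C \to X$ run through
the normalizations of the integral curves in $X$ which are not contained in $D$. By
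definition \cite{KS}, $G$ is the quotient of $\sZ_0(U)$ by the cycles $\nu_*\divf(f)$
with $f \in 1 + I_c$ for all $c \in \nu^{-1}(D)$. By \cite[Thm.~5.1]{Schmidt},
$H^S_0(U)$ is the quotient of $\sZ_0(U)$ by the cycles $\nu_*\divf(f)$ with
$f \in 1 + \fm_c$ for all $c \in \nu^{-1}(D)$.

For any curve $\nu \colon C \to X$ over $X$ and any $f \in k(C)^\times$, we let
$[f] \in G$ be the class of the push-forward of $\divf(f)|_{\nu^{-1}(U)}$. If $C' \to C$
is a finite morphism of curves over $X$, then $[f] = [N(f)]$ for $f \in k(C')^\times$,
where $N$ is the norm (see \cite[Prop.~1.4]{Fulton}).

\begin{lem}\label{lem:rho}
Let $\nu \colon C \to X$ be a curve over $X$. There are unique homomorphisms
$\rho_c \colon k(C)^\times/(1 + I_c) \to G$, for $c \in \nu^{-1}(D)$, such that
$[f] = \sum_c \rho_c(f)$ for all $f \in k(C)^\times$.
\end{lem}
\begin{proof}
The map $k(C)^\times \to \prod_c k(C)^\times/(1 + I_c)$ is surjective by weak
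approximation. So we must show that $[f] = 0$ for $f$ in its kernel. If $\nu$ is
constant, this holds because $\divf(f)$ has degree zero. Otherwise, the norm of $f$ to
the normalization of $\nu(C)$ is again congruent to 1 modulo the ideal of $D$. Hence
$[f] = [N(f)] = 0$.
\end{proof}

\begin{defn}\label{defn:tame}
A closed point $y \in D$ is \emph{tame} if $\rho_c(1 + \fm_c) = 0$ for every curve $C$
over $X$ and every point $c \in C$ over $y$.
\end{defn}

Lemma~\ref{lem:rho} and the presentation of $H^S_0(U)$ give the following.

\begin{cor}\label{cor:tame}
If all closed points of $D$ are tame, then $\phi_{X|D}$ is an isomorphism.
\end{cor}

The next lemma is needed only when the normal crossings of $D$ are not simple.

\begin{lem}\label{lem:etale}
Let $C' \to C$ be a finite morphism of curves over $X$ which is \'etale at a point $c'$
over $D$, and let $c$ be the image of $c'$. Then
$\rho_{c'}(1 + \fm_{c'}) = \rho_c(1 + \fm_c)$.
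\end{lem}
\begin{proof}
The sources of $\rho_c$ and $\rho_{c'}$ do not change under completion. We apply the
equality $[f] = [N(f)]$ to the functions $f$ which lie in $1 + I_z$ for all $z \neq c'$
over $D$. As $N$ is the product of the local norms, we get
$\rho_{c'} = \rho_c \circ N_{c'/c}$. The norm of an unramified extension of complete
fields maps the principal units onto the principal units, because it induces the trace of
the separable residue extension on each graded piece.
\end{proof}

\subsection{Review of continuous symbols}\label{sec:Cont}
A \emph{symbol} on a field $F$ is a bimultiplicative map
$(\ ,\ ) \colon F^\times \times F^\times \to G$ which satisfies the Steinberg relation
$(a, 1-a) = 0$ for $a \neq 0, 1$. Every symbol is skew-symmetric. If $F$ is discretely
valued with valuation ring $\sO_F$ and maximal ideal $\fm_F$, the symbol is
\emph{continuous} if $(1 + \fm_F^n, F^\times) = 0$ for some $n \ge 1$. The proof of the
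following lemma is the familiar computation of the graded pieces of $K_2(F)$ by
differential forms (compare \cite[\S~4]{Bloch-Kato}).

\begin{lem}\label{lem:cont}
Let $F$ be a discretely valued field of equal characteristic whose residue field $\kappa$
is perfect of positive characteristic or algebraic over $\Q$. Then every continuous
symbol on $F$ satisfies $(1 + \fm_F, F^\times) = 0$.
\end{lem}
\begin{proof}
We assume that $(1 + \fm_F^{n+1}, F^\times) = 0$ for some $n \ge 1$ and show that
$(1 + \fm_F^n, F^\times) = 0$. Let $t$ be a uniformizer. For $a \in \sO_F$ with residue
class $\bar a$, and for $b \in F^\times$, we set $\omega(\bar a, b) = (1 - at^n, b)$.
This is well defined and additive in $\bar a$. We must show that $\omega = 0$.

For units $a$ and $b$, the Steinberg relation for $abt^n$ reads
\[
\omega(\bar a \bar b, a) = - \omega(\bar a \bar b, bt^n).
\]
The right side depends on $a$ only through $\bar a$, and is additive in
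$\bar a \in \kappa$. We therefore get an additive map
$\delta \colon \kappa \to \Hom_\Z(\kappa, G)$ by setting $\delta(0) = 0$ and
$\delta(\bar a)(\beta) = \omega(\bar a \beta, a)$. We view $\Hom_\Z(\kappa, G)$ as a
$\kappa$-vector space through its first argument. Then $\delta$ is a derivation, since
$\omega$ is multiplicative in the second variable. Our hypothesis implies that
$\Omega^1_{\kappa/\Z} = 0$. Hence $\delta = 0$, that is,
$\omega(\kappa, \sO_F^\times) = 0$.

We now write $n = qm$, where $q$ is a power of the exponential characteristic and $m$ is
invertible in $\kappa$. For every unit $a$, we have
\[
0 = q\,(1 - at^m, at^m) = (1 - a^q t^n, at^m) = \omega(m \bar a^q, t).
\]
As $\kappa$ is perfect, this shows that $\omega(\kappa, t) = 0$.
\end{proof}

\subsection{The local symbols of a surface}\label{sec:Surface}
Let $S$ be a surface over $X$ and let $\Delta \subset S$ be the pull-back of $D$. For an
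integral curve $\Gamma \subset S$ with valuation $v = v_\Gamma$, the tame symbol of
$a, b \in k(S)^\times$ is
\[
\partial_\Gamma(a,b) = \bigl((-1)^{v(a)v(b)}\, b^{v(a)} a^{-v(b)}\bigr)|_\Gamma
\in k(\Gamma)^\times.
\]
It is bimultiplicative and satisfies the Steinberg relation. We shall use the classical
identity of 0-cycles on $S$ (see \cite[Prop.~1]{Kato} or \cite[Prop.~49.30]{EKM})
\begin{equation}\label{eqn:complex}
\sum_\Gamma \divf(\partial_\Gamma(a,b)) = 0.
\end{equation}
For a closed point $z \in \Delta$, we define a symbol on $k(S)$ by
\[
\sym{a}{b}_z = \sum_{(\Gamma, c)} \rho_c(\partial_\Gamma(a,b)) \in G.
\]
Here, $\Gamma$ runs through the integral curves in $S$ which are not contained in
$\Delta$, and $c$ through the points over $z$ of the normalization of $\Gamma$. This
symbol depends only on the morphism $\Spec(\sO_{S,z}) \to X$. For
$u \in \sO_{S,z}^\times$, the definition becomes
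\begin{equation}\label{eqn:unit}
\sym{a}{u}_z = \sum_{(\Gamma, c)} v_\Gamma(a)\, \rho_c(u).
\end{equation}

\begin{lem}\label{lem:rec}
For all $a, b \in k(S)^\times$, we have $\sum_{z \in \Delta} \sym{a}{b}_z = 0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rho}, the sum is finite and equal to
$\sum_{\Gamma \not\subset \Delta} [\partial_\Gamma(a,b)]$. We now restrict
\eqref{eqn:complex} to $S \setminus \Delta$ and push it forward to $U$.
\end{proof}

\begin{lem}\label{lem:vanish}
Let $a \in k(S)^\times$ and $u \in \sO_{S,z}^\times$. Then $\sym{a}{u}_z = 0$ in each of
the following cases.
\begin{enumerate}
\item $a \in \sO_{S,z}$ and $u \in 1 + a\sO_{S,z}$. This holds whenever $a$ is a unit at
$z$.
\item $u \in 1 + I_z$.
\item $u \in 1 + \fm_z$ and $z$ lies over a tame point.
\item $u \in 1 + \fm_z^N$, where $N$ is large enough in terms of $a$ and $z$.
\end{enumerate}
\end{lem}
\begin{proof}
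In each case, $\rho_c(u) = 0$ for the finitely many pairs $(\Gamma, c)$ in
\eqref{eqn:unit} with $v_\Gamma(a) \neq 0$.
\end{proof}

\section{Factorization of the local symbol}\label{sec:Factor}
We fix a surface $S$ over $X$ and a closed point $x \in \Delta$ such that
$A = \sO_{S,x}$ is regular, and hence factorial. We shall show that, under the following
condition, $\sym{a}{b}_x$ can be computed on the branches of the reduced boundary at $x$.

\begin{defn}\label{defn:adm}
The pair $(S,x)$ is \emph{admissible} if, for each irreducible component of $\Delta$
through $x$, either it has multiplicity one in $\Delta$ or almost all of its points lie
over tame points of $D$.
\end{defn}

We let $\pi \in A$ generate the radical of $I_x$, and let $A_{(\pi)}$ be the ring
obtained from $A$ by inverting all elements coprime to $\pi$. For $f \in k(S)^\times$, we
let $Z_f \subset S$ be the union of those components of $\divf(f)$ which pass through
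$x$. In particular, $Z_\pi$ is the union of the components of $\Delta$ through $x$.

\subsection{An approximation lemma}\label{sec:Approx}
We shall use the Chinese remainder theorem in the following form.

\begin{lem}\label{lem:CRT}
Let $f \in k(S)^\times$, let $J \subset \fm_x$ be a non-zero ideal, and let $W \subset S$
be a closed subscheme not containing $x$. Let $T \subset W$ be a finite set of closed
points which meets neither $Z_f$ nor the closure of $\Spec(A/J)$ in $S$. Then some
element of $f \cdot (1 + J)$ is regular and congruent to 1 modulo the ideal of $W$ at
every point of $T$.
\end{lem}
\begin{proof}
Writing $f$ as a quotient of coprime elements of $A$, we can assume that $f \in A$. Let
$B$ be the semilocal ring of $S$ at $T \cup \{x\}$ and let $J' = fJ \cap B$. The zero
locus of $J'$ is the closure of that of $fJ$, so $x$ is its only closed point. It follows
that $B/J' = A/fJ$ and that $J'$ is comaximal with the ideal of $W$. Hence some element
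of $B$ is congruent to $f$ modulo $fJ$ and to 1 modulo the ideal of $W$.
\end{proof}

\subsection{The key lemma}\label{sec:Key}
The idea is to modify $a$ and $b$, without changing their symbol at $x$, until all other
terms in Lemma~\ref{lem:rec} vanish.

\begin{lem}\label{lem:key}
If $(S,x)$ is admissible, then $\sym{a}{b}_x = 0$ for all $a \in 1 + \pi A_{(\pi)}$ and
$b \in A_{(\pi)}^\times$.
\end{lem}
\begin{proof}
{\bf Step 1.} We first assume that $a$ and $b$ are coprime. Then no two of $Z_a$, $Z_b$
and $Z_\pi$ have a common component. Blowing up the scheme theoretic intersection of two
closed subschemes makes their strict transforms disjoint. We do this away from $x$ for
each of the three pairs, and then normalize. This affects neither $A$, nor the symbol at
$x$, nor admissibility. We can thus assume that $Z_a$, $Z_b$ and $Z_\pi$ are pairwise
disjoint outside $x$.

Let $W$ be the scheme theoretic closure of $\Delta \setminus Z_\pi$ in $S$. We choose a
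finite set of closed points $T \subset \Delta \setminus (Z_a \cup Z_\pi)$ which contains
$(Z_b \cap \Delta) \setminus \{x\}$ and meets every component of $W$. By
Lemma~\ref{lem:vanish}(2), we are free to multiply $a$ by an element of $1 + I_x$. By
Lemma~\ref{lem:CRT} with $J = I_x$, we can therefore assume that $a \in 1 + I_z$ for all
$z \in T$.

Let $\Sigma$ be the set of closed points $z \neq x$ of $\Delta$ at which the homomorphism
$\sym{a}{-}_z$ is not zero. By Lemma~\ref{lem:vanish}(2), $\Sigma$ is disjoint from $T$,
and hence from $Z_b$. We claim that $\Sigma$ is finite. The condition $a \in 1 + I_z$ is
open on $\Delta$. It holds at a point of each component of $W$, and at the generic point
of each component of $Z_\pi$ which has multiplicity one in $\Delta$. So $\Sigma$ has only
finitely many points on these components. On any other component of $Z_\pi$, almost all
points $z$ lie over tame points and satisfy $a \in 1 + \fm_z$. The claim now follows from
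Lemma~\ref{lem:vanish}(3).

We choose $N \ge 1$ such that Lemma~\ref{lem:vanish}(4) holds for $a$ at every point of
$\Sigma \cup \{x\}$. We apply Lemma~\ref{lem:CRT} to $b$, the ideal $\fm_x^N$ and a
thickening of $\Sigma$. This gives $b' \in b \cdot (1 + \fm_x^N)$ such that
$b' \in 1 + \fm_z^N$ for all $z \in \Sigma$. Then $\sym{a}{b'}_x = \sym{a}{b}_x$, while
$\sym{a}{b'}_z = 0$ for all $z \neq x$. Lemma~\ref{lem:rec} shows that
$\sym{a}{b}_x = 0$.

\vskip .2cm

{\bf Step 2.} In the general case, Step~1 and multiplicativity allow us to assume that
$b$ is a prime element of $A$ which does not divide $\pi$. We let
$e = (b + \pi)/b \in 1 + \pi A_{(\pi)}$. Since $ae^m$ is coprime to $b$ for a suitable
$m \in \Z$, it suffices by Step~1 to show that $\sym{e}{b}_x = 0$.

We choose $\lambda \in \fm_x$ coprime to $\pi b$ and let $h = b - \lambda(b + \pi)$. Then
$h$ is coprime to each of $\lambda$, $\pi$, $b$ and $b + \pi$, and
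\[
1 - \lambda e = h/b = (1 - \lambda)e', \quad \mbox{where} \quad
e' = 1 - \frac{\lambda \pi}{(1-\lambda)b} \in 1 + \pi A_{(\pi)}.
\]
Step~1 gives $\sym{\lambda}{e'}_x = 0$ and $\sym{e}{h}_x = 0$. Using the Steinberg
relation twice, we get
\[
0 = \sym{\lambda e}{1 - \lambda e}_x
= \sym{\lambda}{(1-\lambda)e'}_x + \sym{e}{h/b}_x = - \sym{e}{b}_x. \qedhere
\]
\end{proof}

\subsection{Decomposition along the branches}\label{sec:Branches}
Let $R = A/\pi A$, let $Q = A_{(\pi)}/\pi A_{(\pi)}$ be its total ring of fractions, and
let $\wt{R} \subset Q$ be its normalization. Then $\wt{R}$ is finite over $R$ and is a
product of semilocal principal ideal domains. We let $F_1, \ldots, F_s$ be the fraction
fields of the completions of $\wt{R}$ at its maximal ideals. They are discretely valued
fields whose residue fields are finite over $k$, and $Q$ is dense in $F = \prod_i F_i$.

\begin{prop}\label{prop:branches}
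If $(S,x)$ is admissible, there are continuous symbols $(\ ,\ )_i$ on the fields $F_i$
such that
\[
\sym{a}{b}_x = \sum_{i=1}^s (a,b)_i \quad \mbox{for all } a, b \in A_{(\pi)}^\times.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:key}, the symbol at $x$ descends to a skew-symmetric pairing
$\sym{\ }{\ }$ on $Q^\times$. We first show that this pairing is continuous. Let $\gamma$
be a non-zero-divisor in the maximal ideal of $R$ such that $\gamma \wt{R} \subset R$.
The divisors $\theta$ of $\gamma$ in $\wt{R}$ include all units and the generators of all
maximal ideals. Hence the elements $g = \gamma\theta \in R$ generate $Q^\times$. Each of
them satisfies $\gamma^3 \wt{R} \subset gR$. Lifting to $A$ and using
Lemma~\ref{lem:vanish}(1), we find that $\sym{Q^\times}{1 + \gamma^3\wt{R}} = 0$.

We let $H_i = 1 + \gamma^3 \sO_{F_i}$ and $H = \prod_i H_i$. Since
$Q^\times/(1 + \gamma^3 \wt{R}) = F^\times/H$, the pairing extends to a pairing on
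$F^\times$ which kills $H$. As $Q$ is dense in $F$, we still have $\sym{a}{1-a} = 0$
whenever $a$ and $1-a$ lie in $F^\times$.

It remains to separate the factors of $F^\times$, which is done by a standard argument.
We call $\epsilon \in F_i^\times$ small if $1 - \epsilon \in H_i$. Every element of
$F_i^\times$ is a quotient of two small ones. For small $\epsilon_1, \ldots, \epsilon_s$,
the Steinberg relation for $(\epsilon_1, 1 - \epsilon_2, \ldots, 1 - \epsilon_s)$ says
that
\[
\sym{(\epsilon_1, 1, \ldots, 1)}{(1, \epsilon_2, \ldots, \epsilon_s)} = 0.
\]
Thus $F_1^\times$ is orthogonal to the other factors. Given $a \in F_1 \setminus \{0,1\}$,
the Steinberg relation for $(a, \epsilon_2, \ldots, \epsilon_s)$ now shows that the
restriction $(\ ,\ )_1$ of the pairing to $F_1^\times$ satisfies $(a, 1-a)_1 = 0$. The
same holds for every index, and the proposition follows.
\end{proof}

\section{Proof of the main result}\label{sec:Proof}
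We shall now prove that all closed points of $D$ are tame under either hypothesis of
Theorem~\ref{thm:Main}. It remains to choose an admissible surface through a given germ
of a curve.

\subsection{Surfaces through a curve}\label{sec:Germ}
Let $\nu \colon C \to X$ be a curve over $X$, let $c \in \nu^{-1}(D)$, and let $t$ be a
uniformizer at $c$. Suppose that we are given an \'etale morphism $V \to X$ (for
instance, the identity) and a lift of $\nu$ to $V$ near $c$. We embed an affine
neighborhood of $c$ in some $\A^N_V$ over $V$, taking $t$ as the first coordinate. The
local ring $B$ of $\A^N_V$ at $c$ is regular of dimension $n = d + N \ge 2$, and
$\sO_{C,c} = B/\fp$ for a prime ideal $\fp$.

Let $A$ be any two-dimensional regular quotient of $B$ by an ideal contained in $\fp$. It
is the local ring at a closed point $x$ of an integral affine surface which maps to $X$.
Taking the closure of this surface in a projective space over $X$ and normalizing, we get
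a surface $S$ over $X$ with $\sO_{S,x} = A$. We shall use the notations of
\S~\ref{sec:Factor} for $(S,x)$. The ideal $\fp A$ is generated by a prime element $g$,
which does not divide $\pi$ because $\nu(C) \not\subset D$. Since $A/gA = \sO_{C,c}$,
formula \eqref{eqn:unit} gives
\begin{equation}\label{eqn:rho}
\rho_c(u) = \sym{g}{u}_x \quad \mbox{for all } u \in A^\times.
\end{equation}

\subsection{The normal crossing case}\label{sec:NC}
In this subsection, the field $k$ is arbitrary.

\begin{prop}\label{prop:NC}
Let $V \to X$ be an \'etale morphism such that the pull-back $D_V$ of $D$ has simple
normal crossings. Then the image in $D$ of every closed point $y \in D_V$ is tame.
\end{prop}
\begin{proof}
We use induction on the number $r \ge 1$ of components of $D_V$ through $y$. Let
$x_1, \ldots, x_r$ be their local equations. Let $C$ be a curve over $X$ and let
$c \in C$ lie over the image of $y$. By Lemma~\ref{lem:etale}, we can replace $C$ by the
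projective model of a suitable component of $C \times_X V$. We can thus assume that
$C \to X$ lifts to $V$ near $c$ and that $c$ maps to $y$. The group $1 + \fm_c$ is
generated by the complement of its proper subgroup $1 + \fm_c^2$. So it suffices to show
that $\rho_c(1-t) = 0$ for every uniformizer $t$.

We let $B$ and $\fp$ be as in \S~\ref{sec:Germ}. Since $t$ is a coordinate of $\A^N_V$,
the sequence $t, x_1, \ldots, x_r$ extends to a regular system of parameters
$t, x_1, \ldots, x_{n-1}$ of $B$. For $j \ge 2$, we write
$x_j \equiv w_j t^{m_j} \pmod{\fp}$, where $m_j \ge 1$ and $w_j \in B$ is a unit or zero.
It is a unit if $j \le r$, since $C$ does not map into $D$. We let
\[
A = B/(x_j - w_j t^{m_j} \mid 2 \le j \le n-1).
\]
This ring has dimension at least two and its maximal ideal is $(t, x_1)$. Hence it is
regular of dimension two, and $I_x = (x_1 t^{m})$ with $m = m_2 + \cdots + m_r$.

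The component $x_1 = 0$ of $\Delta$ has multiplicity one. If $r = 1$, it is the only
component through $x$. If $r \ge 2$, there is also the component $t = 0$. Since $x_1$
does not vanish identically on it, almost all of its points map to points of $D_V$ which
lie on fewer than $r$ components. By induction, $(S,x)$ is admissible.

We now apply Proposition~\ref{prop:branches}. Let $F_1$ be the field of the branch
$x_1 = 0$. If there is a second branch, then $1 - t$ is equal to 1 on it. Hence
$\sym{a}{1-t}_x = (a, 1-t)_1$ for all $a \in A_{(\pi)}^\times$. In the discrete valuation
ring $A/x_1A$, we can write $g = wt^e$ with $w \in A^\times$ and $e \ge 1$. Using
\eqref{eqn:rho}, the Steinberg relation and Lemma~\ref{lem:vanish}(1), we get
\[
\rho_c(1-t) = (wt^e, 1-t)_1 = (w, 1-t)_1 = \sym{w}{1-t}_x = 0. \qedhere
\]
\end{proof}

\subsection{The case of an arbitrary reduced divisor}\label{sec:Reduced}
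Let $D_\sing$ be the non-regular locus of $D$. As $D$ is reduced, this is a closed subset
of codimension at least two in $X$. Proposition~\ref{prop:NC} for
$V = X \setminus D_\sing$ shows that all closed points of $D \setminus D_\sing$ are tame.

\begin{prop}\label{prop:Reduced}
If $k$ is perfect of positive characteristic or algebraic over $\Q$, then every closed
point of $D$ is tame.
\end{prop}
\begin{proof}
We let $C$, $c$, $B$ and $\fp$ be as in \S~\ref{sec:Germ} with $V = X$, and let $\fm$ be
the maximal ideal of $B$. The inverse image $Z \subset \Spec(B)$ of $D_\sing$ has
dimension at most $n-2$ and does not contain the point $\fp$. We choose
$f_1, \ldots, f_{n-2} \in \fp$ successively such that
\begin{enumerate}
\item $f_j \notin \fm^2 + (f_1, \ldots, f_{j-1})$;
\item $f_j$ does not vanish on any positive-dimensional irreducible component of
$Z \cap \{f_1 = \cdots = f_{j-1} = 0\}$.
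\end{enumerate}
This is possible by prime avoidance, which allows one of the ideals not to be prime.
Indeed, $\fp$ is not contained in the ideal in (1), because its image in $\fm/\fm^2$ has
dimension $n-1$. Nor is it contained in the prime ideal of a component in (2), because
the only primes containing it are $\fp$ and $\fm$.

By (1), the ring $A = B/(f_1, \ldots, f_{n-2})$ is regular of dimension two. By (2), $Z$
meets $\Spec(A)$ at most in the closed point. So no component of $\Delta$ through $x$
maps into $D_\sing$, and $(S,x)$ is admissible.

Any element of $1 + \fm_c$ lifts to some $u \in 1 + \fm_x$, and $u$ is a principal unit
in each $F_i$. The residue field of $F_i$ is finite over $k$, so that
Lemma~\ref{lem:cont} applies to $F_i$. By \eqref{eqn:rho} and
Proposition~\ref{prop:branches}, we get $\rho_c(u) = \sum_i (g,u)_i = 0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Main} and~\ref{thm:BK}}\label{sec:End}
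Theorem~\ref{thm:Main} follows from Corollary~\ref{cor:tame} and
Propositions~\ref{prop:NC} and~\ref{prop:Reduced}.

In Theorem~\ref{thm:BK}, case (1) is contained in (a), and cases (3) and (4) are
contained in (b). Case (2) is also contained in (a). This is clear if $d \le 1$. If
$d = 2$, it is the well known fact that the singularities of $D$ are nodes, whose proof
we recall.

Let $R$ be the local ring of $D$ at a closed point $y$. All high powers of an element of
the Jacobson radical of the normalization $\wt{R}$ lie in $R$. By seminormality, this
radical is therefore the maximal ideal $\fm$ of $R$. The same equality holds after we
replace $R$ by its strict henselization. Then $\wt{R}$ is a product of $s$ discrete
valuation rings. They have the same residue field as $R$, because $k$ is perfect. Their
uniformizers $t_1, \ldots, t_s$ thus form a basis of $\fm/\fm^2$, and $t_it_j = 0$ for
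$i \neq j$. Since $X$ is a smooth surface, we have $s \le 2$. If $s = 1$, then $D$ is
regular at $y$. If $s = 2$, then $t_1, t_2$ lift to a regular system of parameters of the
strict henselization of $\sO_{X,y}$, and the equation of $D$ divides their product. In
both cases, $D$ has simple normal crossings on an \'etale neighborhood of $y$. \qed

\section{A question of Binda and Krishna}\label{sec:Example}
We end by showing that the bound $d \le 2$ in Theorem~\ref{thm:BK}(2) is necessary. We
detect 0-cycles by absolute differential forms, in the spirit of Mumford \cite{Mumford}.

\begin{prop}\label{prop:Example}
Let $X = \P^3_\C$ and let $D$ be the cone $x_0^4 + x_1^4 + x_2^4 = 0$, which is normal
and hence seminormal. Then $\phi_{X|D}$ is not injective.
\end{prop}
\begin{proof}
The form $\omega = dx_1 \wedge dx_2 \wedge dx_3/(1 + x_1^4 + x_2^4)$ on the chart
$x_0 = 1$ extends to a global section of $\Omega^3_{\P^3_\Q/\Q}(D)$. We define
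$\tau \colon \sZ_0(U) \to \Omega^3_{\C/\Q}$ by sending a point
$P \colon \Spec(\C) \to \P^3_\Q$ to $P^*\omega$.

Let $\nu_*\divf(f)$ be a defining relation of $\CH_0(X|D)$, where $\nu \colon C \to X$.
The residue theorem for absolute forms (see, e.g., \cite[\S~2]{Rulling}) says that the
residues of $\nu^*\omega \wedge df/f \in \Omega^4_{\C(C)/\Q}$ add up to zero in
$\Omega^3_{\C/\Q}$. The points over $U$ contribute $\pm\tau(\nu_*\divf(f))$. At a point
$c$ over $D$, we write $\omega = \eta/\pi$ and $f = 1 + \pi h$. Here, $\pi$ is a local
equation of $D$ and $\eta$ is a regular 3-form, both defined over $\Q$, and
$h \in \sO_{C,c}$. Since $\eta \wedge d\pi = 0$, the form
$\nu^*\omega \wedge df/f = \nu^*\eta \wedge dh/f$ is regular at $c$. It follows that
$\tau$ factors through $\CH_0(X|D)$.

Let $a_1, a_2, a_3 \in \C$ be algebraically independent over $\Q$. The points
$P = (1:a_1:a_2:a_3)$ and $P' = (1:a_1:a_2:0)$ lie on an affine line contained in $U$, so
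they have the same class in $H^S_0(U)$. But $\tau(P) \neq 0$ and $\tau(P') = 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK-JEP} F. Binda, A. Krishna, {\sl Zero-cycle groups on algebraic varieties\/},
J. \'Ec. polytech. Math. {\bf 9} (2022), 281--325.

\bibitem{BK} F. Binda, A. Krishna, {\sl Suslin homology via cycles with modulus and
applications\/}, Trans. Amer. Math. Soc. {\bf 376} (2023), 1445--1473; arXiv:2202.06808.

\bibitem{Bloch-Kato} S. Bloch, K. Kato, {\sl $p$-adic \'etale cohomology\/}, Publ. Math.
IH\'ES {\bf 63} (1986), 107--152.

\bibitem{DS} R. K. Dennis, M. R. Stein, {\sl $K_2$ of discrete valuation rings\/},
Adv. Math. {\bf 18} (1975), 182--238.

\bibitem{EKM} R. Elman, N. Karpenko, A. Merkurjev, {\sl The algebraic and geometric
theory of quadratic forms\/}, Colloquium Publications {\bf 56}, Amer. Math. Soc., 2008.

\bibitem{Fulton} W. Fulton, {\sl Intersection theory\/}, second edition, Springer, 1998.

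\bibitem{Graham} J. Graham, {\sl Continuous symbols on fields of formal power series\/},
in: Algebraic $K$-theory II, Lecture Notes in Math. {\bf 342}, Springer, 1973, 474--486.

\bibitem{Kato} K. Kato, {\sl Milnor $K$-theory and the Chow group of zero cycles\/},
Contemp. Math. {\bf 55}, Part I, Amer. Math. Soc., 1986, 241--253.

\bibitem{KS} M. Kerz, S. Saito, {\sl Chow group of 0-cycles with modulus and
higher-dimensional class field theory\/}, Duke Math. J. {\bf 165} (2016), 2811--2897;
arXiv:1304.4400.

\bibitem{Mumford} D. Mumford, {\sl Rational equivalence of 0-cycles on surfaces\/},
J. Math. Kyoto Univ. {\bf 9} (1969), 195--204.

\bibitem{Nakamura} T. Nakamura, {\sl The comparison of the 0-th Suslin homology and Chow
groups of 0-cycles with modulus\/}, arXiv:2412.03891 (2024).

\bibitem{Rulling} K. R\"ulling, {\sl The generalized de Rham--Witt complex over a field
is a complex of zero-cycles\/}, J. Algebraic Geom. {\bf 16} (2007), 109--169.

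\bibitem{Schmidt} A. Schmidt, {\sl Singular homology of arithmetic schemes\/}, Algebra
Number Theory {\bf 1} (2007), 183--222.

\bibitem{Wiesend} G. Wiesend, {\sl Class field theory for arithmetic schemes\/},
Math. Z. {\bf 256} (2007), 717--729.

\end{thebibliography}

\end{document}
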